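\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Bh}{\hat{\mathbf B}}
\newcommand{\n}{\mathbf n}

\title{Exact Sky Maps and One-Sided Gamma-Ray Halos From PeV-Scale Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Gamma rays from very heavy dark matter initiate electromagnetic cascades, which are expected to surround dwarf galaxies and galaxy clusters with extended halos. These halos have been calculated by assuming that strongly deflected electrons radiate isotropically at the point where they are created. Magnetic deflection alone does not lead to this limit, however strong the field. We remove both assumptions and derive the spectral and angular distribution analytically, to all generations of the cascade and for any dark matter mass and final state. In an ordered field without pitch angle scattering, the entire cascade is confined to a band of the sky that has the source on its edge. For the Draco dwarf galaxy and a field inclined by $45^\circ$, the halo is displaced by at least $2.5^\circ$, and the flux above 1 GeV that PeV photons generate within $1^\circ$ of the source is more than fifty times below the isotropic prediction. We also solve the problem for an arbitrary scattering rate, recovering the isotropic halo as a limiting case, and for randomly oriented magnetic domains, in which the emission remains peaked in the forward direction.}

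\begin{document}
\maketitle

\section{Introduction}

The mass of the particle that makes up the dark matter is almost entirely unknown. Unitarity limits a conventional thermal relic to roughly 100 TeV~\cite{Griest}, but far heavier candidates are viable if they were diluted after freeze-out or were never in equilibrium~\cite{Berlin,Chung}. Such particles are beyond the reach of colliders, and gamma-ray observations are among the few ways to look for them.

At these masses, the signal is reshaped on its way to Earth. A PeV photon travels only about 10 kpc before producing an electron-positron pair on the cosmic microwave background (CMB), and the pair returns this energy to gamma rays through inverse Compton scattering (ICS). Blanco, Harding and Hooper~\cite{BHH} calculated the resulting cascades for dark matter of mass 0.1--100 PeV in the Draco dwarf galaxy and the Virgo Cluster, and found circular halos several degrees in radius. As in the original theory of pair halos~\cite{ACV,EA}, they took the leptons to radiate isotropically once their magnetic deflection exceeds about a radian, and to do so without moving. Later dark matter studies have improved the spectra and compared them with data, but have simplified the geometry. Refs.~\cite{SongClusters,SongDwarfs} follow the cascade within a single zone and leave out the halo beyond it, while Ref.~\cite{Martinez} propagates it in one dimension without a magnetic field.

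The work closest to ours concerns blazars, for which an ordered field is known to produce an anisotropic halo. Long and Vachaspati~\cite{Long} solved the geometry of a single cascade step in a uniform field of any orientation, with the path lengths fixed to their mean values. Duplessis and Vachaspati~\cite{Duplessis} identified the surface on which the observed pairs must be created. Broderick et al.~\cite{Broderick,Broderick2} calculated images of jets, and noted that gyration spreads the emission over conical shells. The calculations of Refs.~\cite{Long,Duplessis,Broderick} follow one generation of pairs and neglect the displacement of the leptons. Neither approximation holds at PeV energies, where the secondary photons are absorbed again and the leptons travel about as far as the photons. Multiple generations have been treated through angular moments for small deflections~\cite{Ahlers}, and by Monte Carlo methods~\cite{Dolag,Batista,DiMarco}. Extended emission around Galactic PeV sources has recently been estimated in Ref.~\cite{NeronovVovk}.

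In this study, we solve the transport problem for large deflections and all generations. We show that a cascade in an ordered field has a sharp edge passing through its source, and we obtain its image in closed form, including lepton motion, synchrotron losses and the prompt leptons from the dark matter. A more general solution, with an arbitrary rate of pitch angle scattering, contains both this result and that of Ref.~\cite{BHH} as limits. We also show that averaging over randomly oriented magnetic domains does not restore isotropy, and solve that case as well. To our knowledge, these all-generation solutions are new. Our numerical examples are direct evaluations of the formulae, and no simulations are used.

\section{The HAWC and LHAASO Observatories}

HAWC and LHAASO each monitor about 2 sr of the sky at a time. Together they cover energies from below 1 TeV to above 1 PeV, with an angular resolution of a few tenths of a degree over much of this range. Both have searched for heavy dark matter in dwarf galaxies~\cite{HAWC,LHAASO}, and Fermi data have been used to look for the secondary emission at lower energies~\cite{SongClusters,SongDwarfs}.

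A distance of 10 kpc subtends $7^\circ$ at Draco. A cascade halo is therefore well resolved by these instruments, while still fitting within their fields of view. The searches listed above look for emission centered on the target, so their sensitivity to a cascade depends on where that cascade appears on the sky.

\section{Electromagnetic Cascades in Magnetic Fields}

We consider a steady, isotropic source at the origin, which injects photons and leptons at the rates $Q_\gamma(E)$ and $Q_e(E_e)$ per unit energy. The result for an extended source follows by integrating over $\rho_\chi^2$ for annihilation, or over $\rho_\chi$ for decay. We take the radiation field to be homogeneous and isotropic, and set $c=1$. We also treat all interactions as collinear, since the neglected angles are of order $m_e/E_e\lesssim10^{-6}$.

\subsection{Pair Production, Inverse Compton Scattering, and Cascade Histories}
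\label{histories}

Let $\lambda(E)=1/\mu(E)$ be the mean free path for pair production, and let $P(E_e|E')$ be the spectrum of the two leptons created by a photon of energy $E'$. Let $C(E|E_e)$ be the spectrum of ICS photons emitted per unit path length. Expressions for these quantities are collected in Ref.~\cite{BHH}, and our solutions do not depend on their form. A lepton spectrum, $N(E_e)$, evolves with path length, $s$, according to $dN/ds=-\Lambda N$, where
\begin{equation}
\Lambda N=N(E_e)\!\int\! C(E|E_e)\,dE-\int\! C(E_e'-E_e|E_e')\,N(E_e')\,dE_e'-\frac{\partial (b_{\rm syn}N)}{\partial E_e},
\end{equation}
and $b_{\rm syn}$ is the synchrotron loss rate. Treating $P$ and $C$ as integral operators in energy, we can write the spectrum emitted per absorbed photon as follows:
\begin{equation}
K=\int_0^\infty K_s\,ds=C\Lambda^{-1}P,\qquad K_s\equiv Ce^{-\Lambda s}P .
\end{equation}
Above any fixed energy, $K(E|E')$ is bounded by some constant, $M$, and it vanishes for $E>E'$. Its $n$-th iterate is thus at most $M^nm_\chi^{n-1}/(n-1)!$, where $m_\chi$ is the dark matter mass, and the sum over generations converges.

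Each observed photon is connected to the source by a unique chain of ancestors, which we call its history. A history of generation $n$ contains $n$ absorbed photons, with mean free paths $\lambda_1,\dots,\lambda_n$, and leptons with a combined path length $s$. Given the energies, the distances $r_i$ traveled by these photons are independent and exponentially distributed, with means $\lambda_i$.

We will use two bounds that hold at all energies:
\begin{equation}
\lambda\ge\lambda_{\rm min}\simeq7\ {\rm kpc},\qquad
\int C\,dE\le\frac{1}{\lambda_T},\qquad \lambda_T\equiv\frac{1}{\sigma_Tn_{\rm CMB}}\simeq1.19\ {\rm kpc}.
\label{limits}
\end{equation}
The first is the well-known minimum of the mean free path on the CMB, reached near 2 PeV~\cite{Protheroe}. The second states that the Klein-Nishina cross section never exceeds the Thomson value, $\sigma_T$. The infrared background changes these numbers by less than a percent.

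For photons of about 1 TeV and below, we can also use the Thomson limit. Leptons with Lorentz factors distributed as $\gamma^{-p}$ radiate the spectrum $\frac38\sigma_Tn_{\rm CMB}A_p\langle\epsilon^{(p-1)/2}\rangle E^{-(p+1)/2}$, where $\epsilon$ is the target photon energy, $A_2=736/525$ and $A_3=16/9$~\cite{BG}. A lepton that has cooled far below its initial energy has traveled $s=3m_e\lambda_T/(4\langle\epsilon\rangle\gamma)$. Hence $ds\propto\gamma^{-2}d\gamma$ and $s\,ds\propto\gamma^{-3}d\gamma$. The cases $p=2$ and $p=3$ then give the number of photons that the lepton emits above $E$, and the mean path length at which photons of energy $E$ are emitted:
\begin{equation}
Y(>E)\simeq0.455\sqrt{\frac{E_*}{E}},\qquad \bar s(E)\simeq0.61\,\lambda_T\sqrt{\frac{E_*}{E}},
\label{thomson}
\end{equation}
where $E_*\equiv m_e^2/T_{\rm CMB}=1.11$ PeV. At 1 GeV, $Y\simeq480$ and $\bar s\simeq760$ kpc. Even at 1 TeV, $\bar s\approx24$ kpc is larger than $\lambda_{\rm min}$.

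\subsection{Pitch Angle Conservation and the Edge of the Halo}
\label{edge}

Suppose that the magnetic field is everywhere parallel to a fixed axis, $\Bh$. We place the observer at $R\,\n_0$ and orient the axis so that $\cos\alpha\equiv\Bh\cdot\n_0\ge0$. We describe a direction of motion, $\n$, by $u=\Bh\cdot\n$, $v=\sqrt{1-u^2}$, and its azimuth about the field, $\phi$, measured from $\n_0$.

The Lorentz force changes $\phi$ but not $u$, and collinear interactions pass $u$ from parent to daughter. It follows that $u$ is constant along an entire history. If $S$ is the total path length from the source to the observer, the displacement along the field is $uS$, and this must equal $R\cos\alpha$. Since $S\ge R$, every photon that reaches us satisfies
\begin{equation}
u=\frac RS\cos\alpha,\qquad\text{and therefore}\qquad 0\le u\le\cos\alpha .
\label{band}
\end{equation}
The cascade is thus confined to a band covering a fraction $\frac12\cos\alpha$ of the sky. The source, for which $S=R$, lies on the edge of this band. Eq.~\ref{band} is the time-of-flight relation familiar from solar energetic particles, applied here to a chain of photons and leptons. It holds for any field strength, any source distance and any number of generations.

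When the cascade is small compared to $R$, which we call the small-angle limit, we can set $u=\cos\alpha$. The image is then the projection of the points of final emission onto the sky. We use coordinates $x$, along the projection of $\Bh$, and $y$, perpendicular to it. Per unit path length, $t$, a particle moves across the sky at the rates
\begin{equation}
\frac{dx}{dt}=u\sin\alpha-v\cos\alpha\cos\phi,\qquad \frac{dy}{dt}=v\sin\phi .
\label{skyvel}
\end{equation}
For $u=\cos\alpha$, this gives $dx/dt=\sin\alpha\cos\alpha\,(1-\cos\phi)\ge0$. The halo lies entirely in the half-plane $x\ge0$, on the side where the field line through the source approaches us.

The edge is stable against small departures from these conditions. If the pitch angle, $\alpha'=\arccos u$, varies for any reason, Eq.~\ref{skyvel} gives $dx/dt\ge\sin(\alpha-\alpha')$. A history for which $|\alpha'-\alpha|\le\Delta$ can therefore cross the edge by no more than $\Delta$ times its length.

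\subsection{The Spectral and Angular Distribution to All Generations}
\label{solution}

We next consider strong deflection. Let $r_L=E_e/eB$ be the Larmor radius. Between two ICS events, a lepton travels an exponentially distributed distance of mean $\lambda_e\ge\lambda_T$, and its azimuth advances by this distance divided by $r_L$. Each free path thus multiplies the $m$-th harmonic of the azimuthal distribution by $(1\pm im\lambda_e/r_L)^{-1}$. For $m\neq0$,
\begin{equation}
\left|1\pm im\lambda_e/r_L\right|^{-1}\le\left(1+\lambda_T^2/r_L^2\right)^{-1/2}.
\label{phase}
\end{equation}
We work in the limit in which $r_L$ is small compared to the interaction and energy loss lengths. Each photon is then emitted with an independent, uniformly distributed azimuth, and each lepton simply advances along the field at the speed $u$.

To allow for magnetic turbulence, we let the direction of a lepton be randomized at a rate $\nu(E_e)$ per unit length. This is the standard relaxation time model~\cite{BGK}. Let $q/4\pi$ be the photon emissivity and $N/4\pi$ the lepton density, each per unit energy and solid angle. We Fourier transform them in position, denoting the components of the wavevector along and across the field by $k_\parallel$ and $k_\perp$. The displacement of a photon between emission and absorption has the following transform:
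\begin{equation}
g=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{1}{1+i\lambda(k_\parallel u+k_\perp v\cos\phi)}
=\frac{1}{\sqrt{(1+i\lambda k_\parallel u)^2+\lambda^2k_\perp^2v^2}},
\label{g}
\end{equation}
where the root has a positive real part. This has the form of the propagator for time-dependent transport in two dimensions~\cite{Paasschens}, with distance along the field in the role of time. The steady-state transport equations are
\begin{equation}
q=Q_\gamma+CN,\qquad(\Lambda+\nu+ik_\parallel u)N=Q_e+Pg\,q+\nu\overline N,
\end{equation}
where an overline denotes an average over $u$. Eliminating $q$, we obtain $N=G(J+\nu\overline N)$, with
\begin{equation}
G\equiv(\Lambda+\nu+ik_\parallel u-PgC)^{-1},\qquad J\equiv Q_e+Pg\,Q_\gamma .
\end{equation}
Averaging over $u$ gives $\overline N=\overline{GJ}+\overline G\nu\overline N$, and we arrive at our general result:
\begin{equation}
q=Q_\gamma+CG\left[J+\nu\left(1-\overline G\nu\right)^{-1}\overline{GJ}\right].
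\label{general}
\end{equation}
The operators in this expression act only on energy. Expanding their inverses produces the sum over histories, ordered by the numbers of generations and scatterings. Each term is the transform of a positive distribution and is bounded by its value at $\mathbf k=0$, so the series converges by the argument of Sec.~\ref{histories}. After transforming back to position, the intensity at any distance from the source is
\begin{equation}
I(E,\n)=\frac1{4\pi}\int_0^\infty dl\;e^{-\mu l}\,q(R\,\n_0-l\,\n,\;u,\;E).
\label{intensity}
\end{equation}

For $\nu\to\infty$, the leptons are isotropized before they can move. The equations reduce to $q=Q_\gamma+C\Lambda^{-1}Q_e+K\overline g\,q$, with direction-averaged synchrotron losses. Here $\overline g=\arctan(k\lambda)/k\lambda$ is the usual kernel of isotropic transport~\cite{Case}. This is the Fourier transform of the iteration performed in Ref.~\cite{BHH}. A photon traveling at an angle $\vartheta$ to the line of sight moves a projected distance $r\sin\vartheta$. The fraction of the first generation within a projected radius $b$ is therefore
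\begin{equation}
f_{\rm iso}(b/\lambda)=1-\int_0^{\pi/2}e^{-b/(\lambda\sin\vartheta)}\sin\vartheta\,d\vartheta=1-{\rm Ki}_2(b/\lambda),
\label{fiso}
\end{equation}
where ${\rm Ki}_2$ is the Bickley function. The projected density decreases with radius, so no disk of radius $b$ contains more of it than the central one. Further independent steps can thus only lower the enclosed fraction, and $f_{\rm iso}(b/\lambda_{\rm min})$ is an upper bound for every history with $n\ge1$.

For $\nu=0$, we can give the solution directly on the sky. By Eq.~\ref{skyvel}, the leptons of a history contribute $s\sin\alpha\cos\alpha$ to $x$. Its $i$-th photon contributes $r_i(1-\cos\phi_i)\sin\alpha\cos\alpha$ to $x$, and $r_i\sin\phi_i\sin\alpha$ to $y$. Taking $\phi_i$ to be uniform on $[0,4\pi)$, we define
\begin{equation}
(\xi_i,\eta_i)=\sqrt{2r_i/\lambda_i}\;\Big(\sin\frac{\phi_i}{2},\,\cos\frac{\phi_i}{2}\Big).
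\end{equation}
This is the Box-Muller transformation, so the $\xi_i$ and $\eta_i$ are independent Gaussian variables of zero mean and unit variance. Since $r_i(1-\cos\phi_i)=\lambda_i\xi_i^2$ and $r_i\sin\phi_i=\lambda_i\xi_i\eta_i$, the small-angle image of any history is the distribution of
\begin{equation}
x=\sin\alpha\cos\alpha\,\Big(s+\sum_{i=1}^n\lambda_i\xi_i^2\Big),\qquad
y=\sin\alpha\sum_{i=1}^n\lambda_i\xi_i\eta_i .
\label{gauss}
\end{equation}
The weight of each history is the same as in a one-dimensional cascade, with synchrotron losses evaluated for a transverse field $B\sin\alpha$.

For the first generation, $x_1\equiv x-s\sin\alpha\cos\alpha$ is proportional to the square of a Gaussian variable. At fixed $x_1$, $y$ is Gaussian with variance $\lambda x_1\tan\alpha$. Multiplying these two densities gives the normalized image:
\begin{equation}
\Sigma_1(x,y)=\frac{1}{2\pi\lambda x_1\sin\alpha}\exp\left[-\frac{x_1^2+y^2\cos^2\alpha}{2\lambda x_1\sin\alpha\cos\alpha}\right]\qquad(x_1>0),
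\label{fan}
\end{equation}
and zero otherwise. This is a fan that opens along the projected field, with its apex displaced from the source by the motion of the leptons. As $\alpha\to90^\circ$, it collapses onto the line $x=0$, in agreement with the single-step result of Ref.~\cite{Long}.

The first generation can also be found in closed form when $\lambda$ or $s$ is comparable to $R$. Let the primary travel a distance $r$ in the direction $\n_1$, and the final photon a distance $l$, so that $R\,\n_0=r\,\n_1+su\,\Bh+l\,\n$. The component along the field gives $r+l=T$, and the transverse components give $r^2=\rho^2+l^2-2\rho l\cos\phi$, where
\begin{equation}
T\equiv\frac{R\cos\alpha}{u}-s,\qquad\rho\equiv\frac{R\sin\alpha}{v}.
\end{equation}
A solution exists for $T>\rho$, and is given by $l=(T^2-\rho^2)/[2(T-\rho\cos\phi)]$. The Jacobian from $(r,\phi_1,l)$ to the position of the observer is
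\begin{equation}
r\,uv^2\left[1-\cos(\phi-\phi_1)\right]=uv^2\,(T-\rho\cos\phi),
\end{equation}
where we have used $r\cos(\phi-\phi_1)+l=\rho\cos\phi$. The number of photons in flight in this configuration is $Q_\gamma K_s\,\mu'e^{-\mu'r-\mu l}\,dr\,dl\,(du\,d\phi_1/4\pi)(d\phi/2\pi)$, with $\mu'=\mu(E')$. Dividing by the volume element and by $du\,d\phi$, we find
\begin{equation}
I_1(E,\n)=\int dE'\,Q_\gamma(E')\int_{T>\rho}ds\;K_s(E|E')\,\frac{\mu'\,e^{-\mu'(T-l)-\mu l}}{8\pi^2\,uv^2\,(T-\rho\cos\phi)} .
\label{finite}
\end{equation}
In the small-angle limit, $uv^2(T-\rho\cos\phi)\to x_1\sin\alpha$, and we recover Eq.~\ref{fan}.

\subsection{The Centroid for Any Field Strength and Scattering Law}
\label{centroid}

The mean position of the halo can be found without assuming strong deflection or the relaxation time model. We work in the small-angle limit and neglect synchrotron losses, so that the energies and path lengths of a history are independent of its directions. We allow any scattering law that depends only on the angle between the old and new directions. We now define $\nu$ as the scattering rate multiplied by the mean value of one minus the cosine of that angle.

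The initial direction is uniformly distributed, and both gyration and scattering preserve this distribution. By Bayes' theorem, a history traced backward from its final direction, $\n_0$, undergoes the same scattering, with the sense of gyration reversed. Let $\tau(t)=\int\nu\,ds$ and $\Phi(t)=\int\pm\,ds/r_L$ be accumulated between the point $t$ and the final emission, with the sign given by the charge of the lepton. Scattering multiplies the mean direction by $e^{-\tau}$ and commutes with rotations. The mean direction at $t$ is therefore $e^{-\tau}$ times the vector $\n_0$ rotated by $\Phi$ about the field. Eq.~\ref{skyvel} is linear in the direction, and so
\begin{equation}
\langle x\rangle=\sin\alpha\cos\alpha\int dt\;e^{-\tau(t)}\left[1-\cos\Phi(t)\right].
\label{mean}
\end{equation}
The integrand is never negative, so the halo is displaced toward the same side for every field strength and scattering rate. The corresponding expression for $\langle y\rangle$ is odd in $\Phi$, and cancels between electrons and positrons.

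In a strong field, $\cos\Phi$ averages to zero. If $\tau_{\rm tot}$ is the scattering depth of the whole history, we obtain
\begin{equation}
\langle x\rangle\ge e^{-\tau_{\rm tot}}\sin\alpha\cos\alpha\,\Big(s+\sum_i\lambda_i\Big).
\label{offset}
\end{equation}
Equality holds for $\tau_{\rm tot}=0$, as also follows from Eq.~\ref{gauss}. The displacement thus saturates as $B$ increases. A centered halo in an oblique, ordered field requires $\tau_{\rm tot}\gg1$, regardless of how many times the leptons gyrate.

\subsection{Randomly Oriented Magnetic Domains}
\label{domains}

Intergalactic fields are often modeled as independent, randomly oriented domains of size $L_B$. We consider the regime $r_L\ll s\ll L_B\ll\lambda$, neglecting pitch angle scattering and synchrotron losses. Each pair then radiates within a single domain, and successive pairs sample independent domains. Tangled fields of this kind are usually taken to yield isotropic emission on average (see, for example, Ref.~\cite{Broderick}).

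A lepton with pitch angle $\alpha'$ that gyrates through an angle $\Phi$ is deflected by $\chi$, where $\sin(\chi/2)=\sin\alpha'\,|\sin(\Phi/2)|$~\cite{Long}. In our case, $\cos\alpha'$ and $\Phi$ are independent and uniformly distributed. The right-hand side is then the absolute value of one Cartesian component of a random unit vector, which is uniform on $[0,1]$. The probability of deflection per unit solid angle is therefore
\begin{equation}
p(\chi)=\frac{1}{8\pi\sin(\chi/2)}=\frac1{4\pi}\sum_{\ell=0}^\infty P_\ell(\cos\chi),
\label{pchi}
\end{equation}
where the $P_\ell$ are Legendre polynomials. This distribution diverges in the forward direction and has $\langle\cos\chi\rangle=1/3$, however strong the field.

Let $\psi/4\pi$ be the Fourier transform of the mean photon intensity, and expand $\psi=\sum(2\ell+1)\psi_\ell P_\ell(\zeta)$, with $\zeta=\hat{\mathbf k}\cdot\n$. Convolution with Eq.~\ref{pchi} divides the $\ell$-th multipole by $2\ell+1$, so the transport equation is
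\begin{equation}
(\mu+ik\zeta)\,\psi=Q+K\mu\sum_\ell\psi_\ell P_\ell(\zeta),\qquad Q\equiv Q_\gamma+C\Lambda^{-1}Q_e .
\label{domaineq}
\end{equation}
Projecting onto $P_\ell$ gives the following hierarchy:
\begin{equation}
(2\ell+1)\mu\psi_\ell+ik\left[(\ell+1)\psi_{\ell+1}+\ell\,\psi_{\ell-1}\right]=Q\,\delta_{\ell0}+K\mu\psi_\ell .
\end{equation}
Because its coefficients are linear in $\ell$, this can be solved without truncation. We multiply by $(iw)^\ell$, sum over $\ell$, and define $F(w)=\sum\psi_\ell(iw)^\ell$, to obtain
\begin{equation}
D\,\frac{\partial F}{\partial w}+\frac12\frac{\partial D}{\partial w}\,F=Q+K\mu F,\qquad D(w)\equiv k(1-w^2)+2\mu w .
\end{equation}
The $\psi_\ell$ are bounded, so $F$ is analytic for $|w|<1$. The polynomial $D$ has exactly one zero in this disk, at $w_0=(\mu-\sqrt{\mu^2+k^2})/k$. Regularity there excludes the homogeneous solution, $D^{-1/2}$, and integration gives
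\begin{equation}
F(w)={\rm sgn}(w-w_0)\int_{w_0}^{w}\frac{Q+K\mu F(w')}{\sqrt{D(w)D(w')}}\;dw'\qquad(-1\le w\le1).
\label{F}
\end{equation}
The term $K\mu F$ involves only higher energies. Eq.~\ref{F} therefore determines each generation from the previous one, and the generations sum as in Sec.~\ref{solution}.

In the small-angle limit, the transform of the image is the emissivity evaluated at $\zeta=0$. Using Laplace's integral, $P_\ell(0)=\pi^{-1}\int_{-1}^1(iw)^\ell(1-w^2)^{-1/2}dw$, in Eq.~\ref{domaineq}, the image of the cascade is given by
\begin{equation}
\widetilde\Sigma(k,E)=K\mu\int_{-1}^1\frac{F(w)\,dw}{\pi\sqrt{1-w^2}} .
\label{domainmap}
\end{equation}
As a check, expanding Eq.~\ref{F} for the primaries gives $\mu F/Q=1+k\lambda w/3+k^2\lambda^2(2w^2/15-1/3)+\dots$, whose average in Eq.~\ref{domainmap} is $1-4k^2\lambda^2/15$. This agrees with $1-k^2\langle r^2\sin^2\chi\rangle/4$, since $\langle r^2\rangle=2\lambda^2$ and Eq.~\ref{pchi} implies $\langle\sin^2\chi\rangle=8/15$.

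\section{Gamma-Rays From Dwarf Galaxies}

For comparison with Ref.~\cite{BHH}, we consider Draco, at $R=80$ kpc. We use the small-angle limit, for which the corrections are of order the size of the relevant part of the cascade divided by $R$. For an illustrative field of $0.1\,\mu$G, a PeV lepton has $r_L\simeq11$ pc, and the factor in Eq.~\ref{phase} is below 0.01. The deflection is therefore strong, and the isotropy criterion of Ref.~\cite{BHH} is comfortably met. The shape of the halo nevertheless depends on the scattering rate.

If scattering is rapid, Eq.~\ref{fiso} turns the conclusion of Ref.~\cite{BHH} into a bound that applies to every dark matter model. An angle of $1^\circ$ corresponds to $b=1.40$ kpc, and ${\rm Ki}_2(0.20)=0.75$, while ${\rm Ki}_2(0.51)=0.50$. At any observed energy, no more than 25\% of the emission that follows pair production lies within $1^\circ$ of Draco, and the radius containing half of it is at least $2.5^\circ$.

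If the field is ordered and scattering is negligible, the same emission lies entirely to one side. From Eq.~\ref{offset}, its centroid is displaced by
\begin{equation}
\langle\theta_x\rangle=\frac{\sin2\alpha}{2R}\,\Big\langle s+\sum_i\lambda_i\Big\rangle\ge\frac{\lambda_{\rm min}}{2R}\sin2\alpha\simeq2.5^\circ\,\sin2\alpha,
\end{equation}
again for any mass and final state. For a typical field orientation, this is several times the angular resolution of HAWC and LHAASO.

We can also bound the flux that remains near the dwarf, summed over all generations. By Eq.~\ref{gauss}, a photon can appear within a projected radius $b$ only if
\begin{equation}
s+\sum_i\lambda_i\xi_i^2\le X\equiv\frac{b}{\sin\alpha\cos\alpha}.
\label{X}
\end{equation}
The variable $t=\lambda_i\xi_i^2$ has the density $e^{-t/2\lambda_i}(2\pi\lambda_it)^{-1/2}$. This is at most $(2\pi\lambda_it)^{-1/2}$, whose Laplace transform is $(2\lambda_ip)^{-1/2}$. Each pair emits at most $2/\lambda_T$ photons per unit path length, which has the transform $2/(\lambda_Tp)$. We convolve $n$ factors of each kind, use $\lambda_i\ge\lambda_{\rm min}$ for $i\ge2$, and integrate up to $X$. Since $p^{-1-3n/2}$ is the transform of $X^{3n/2}/\Gamma(1+3n/2)$, the number of cascade photons in the aperture per primary photon satisfies
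\begin{equation}
\mathcal N(<b)\le\sqrt{\frac{\lambda_{\rm min}}{\lambda_1}}\;\sum_{n=1}^\infty\frac{z^n}{\Gamma(1+3n/2)},\qquad z\equiv\frac{\sqrt2\,X^{3/2}}{\lambda_T\sqrt{\lambda_{\rm min}}} .
\label{count}
\end{equation}
The corresponding flux is $\int\mathcal N\,Q_\gamma\,dE'/4\pi R^2$. This bound uses only Eq.~\ref{limits}, and remains valid in the presence of synchrotron losses. For a $1^\circ$ aperture and $\alpha=45^\circ$, we have $X=2.79$ kpc and $z=2.10$. The sum is then $1.58+0.74+0.18+0.03+\dots<2.6$.

\begin{table}
\centering
\begin{tabular}{cccc}
\toprule
Primary energy & $\lambda_1$ & Isotropic & Ordered field, $\alpha=45^\circ$\\
 & & (first generation, $E>1$ GeV) & (all generations and energies)\\
\midrule
$\approx2$ PeV & 7 kpc & $\approx240$ & $<2.6$\\
$\approx0.5$ PeV & 20 kpc & $\approx95$ & $<1.6$\\
\bottomrule
\end{tabular}
\caption{The number of ICS photons that appear within $1^\circ$ of Draco per primary photon. The isotropic values are $2Y(>1\,{\rm GeV})f_{\rm iso}(b/\lambda_1)$, from Eqs.~\ref{thomson} and~\ref{fiso}. The last column follows from Eq.~\ref{count}.}
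\label{draco}
\end{table}

In Table~\ref{draco}, we compare this bound with the isotropic prediction. For primaries with $\lambda_1=7$--20 kpc, which includes energies between roughly 0.5 and 10 PeV, the two differ by a factor of more than fifty. This comparison is conservative, since later generations only add to the isotropic value. The bound weakens as $\alpha$ approaches $0^\circ$ or $90^\circ$, where the leptons that radiate toward us no longer drift across the sky.

Eq.~\ref{X} also applies to the prompt leptons, each of which directly emits at most $X/\lambda_T\simeq2.4$ photons within this aperture. If they are instead trapped, as in Ref.~\cite{SongDwarfs}, each emits several hundred photons above 1 GeV. Diffusive escape has long been known to reduce the secondary emission from dwarfs~\cite{Colafrancesco}, and our bound gives the size of the effect for free streaming. Limits based on ICS emission near a dwarf therefore depend on the leptons being confined, while those based on prompt photons are unaffected.

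By Eqs.~\ref{thomson} and~\ref{offset}, an order-one fraction of the displacement survives in the TeV band if the scattering length of the parent leptons is $\gtrsim20$ kpc. The scattering length is much shorter than this in the Galactic disk, and we are not aware of a measurement of it, or of the coherence length of the field, in the outer halo. Table~\ref{draco} should thus be read as a comparison of two limits, between which Eq.~\ref{general} interpolates.

\section{Gamma-Rays From Nearby Galaxy Clusters}

We turn next to the Virgo Cluster, at $R=16.8$ Mpc. Photons of 100 TeV or less have $\lambda\gtrsim3$ Mpc~\cite{SongClusters}, and most of them leave the cluster before they are absorbed. We treat Virgo as an isotropic source of such photons, including any produced by cascades in its interior. For the intergalactic field of $10^{-10}$ G adopted in Ref.~\cite{BHH}, a 50 TeV lepton has $r_L=0.54$ kpc, and the factor in Eq.~\ref{phase} is at most 0.42. Photons below 1 TeV are typically emitted after ten or more free paths, so the strong deflection limit applies.

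If this field is coherent across the cascade and scattering is negligible, the halo is one-sided, and its first generation is given by Eq.~\ref{finite}. To leading order in $\lambda/R$, Eqs.~\ref{thomson} and~\ref{offset} place the centroid of that generation at
\begin{equation}
\langle\theta_x\rangle\simeq\sin2\alpha\left[5.1^\circ\left(\frac{\lambda}{3\ {\rm Mpc}}\right)+1.3^\circ\left(\frac{1\ {\rm GeV}}{E}\right)^{1/2}\right].
\end{equation}
The second term is due to the motion of the leptons. It shifts the image outward at lower energies, with a coefficient that is independent of both the field strength and the dark matter model.

If the field is instead divided into domains of $L_B\sim1$ Mpc or somewhat less, Sec.~\ref{domains} applies above about 100 GeV, where $\bar s\lesssim80$ kpc. Consider a line of sight at an angle $\theta$ from the source, and let $b=R\sin\theta$. A photon emitted along it after a deflection $\chi$ originates at $r=b/\sin\chi$. The line element is $dl=r^2d\chi/b$, with $\chi$ running from $\theta$ to $\pi$. Neglecting the absorption of the final photon, the mean intensity of the first generation is, at any distance,
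\begin{equation}
I_1(E,\theta)=\int dE'\,K(E|E')\,\frac{\mu'Q_\gamma(E')}{4\pi b}\int_\theta^\pi p(\chi)\,e^{-\mu'b/\sin\chi}\,d\chi .
\end{equation}
Setting $p=1/4\pi$ gives the profile used in Ref.~\cite{BHH}. For primaries with $\lambda\gg R$, the integral is elementary in both cases:
\begin{equation}
\frac{I_{\rm domains}}{I_{\rm iso}}=\frac{\ln\cot(\theta/4)}{\pi-\theta}.
\label{ratio}
\end{equation}
The ratio of the fluxes within a cone follows by integrating the numerator and the denominator separately over $\theta$. In Table~\ref{virgo}, we evaluate both ratios for the four cones considered in Ref.~\cite{BHH}. Random domains place twice as much flux within $1^\circ$ of a point source as isotropic emission does, and the enhancement grows logarithmically toward the center. For Virgo, the innermost part of this profile will be smoothed by the extent of the cluster, and the image in any one realization of the field will fluctuate about the mean.

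\begin{table}
\centering
\begin{tabular}{lcccc}
\toprule
$\theta$ & $1^\circ$ & $5^\circ$ & $30^\circ$ & $90^\circ$\\
\midrule
Intensity at $\theta$ & 1.74 & 1.25 & 0.77 & 0.56\\
Flux within $\theta$ & 2.05 & 1.56 & 1.05 & 0.81\\
\bottomrule
\end{tabular}
\caption{The mean first-generation signal for randomly oriented domains, divided by the isotropic prediction, for a point source with $\lambda\gg R$.}
\label{virgo}
\end{table}

\section{Summary and Conclusions}

A strong magnetic field randomizes the azimuth of a cascade lepton but preserves its pitch angle, which is then inherited by every later generation. Using this fact, we have derived the spectral and angular distribution of the gamma rays from very heavy dark matter without assuming that the leptons radiate isotropically. The circular halos of Ref.~\cite{BHH} are recovered when pitch angle scattering is rapid (Eq.~\ref{general}). Without such scattering, an ordered field produces a one-sided halo with the source on its edge (Eqs.~\ref{band} and~\ref{gauss}). Randomly oriented domains produce a halo that is circular on average, but has a brighter center than the isotropic one (Eqs.~\ref{domainmap} and~\ref{ratio}).

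These differences can be large. In our examples, the cascade flux within $1^\circ$ ranges from less than a fiftieth of the isotropic prediction to twice that prediction. Our field models are idealized, and we have not determined which of them best describes the surroundings of Draco or Virgo. Nor have we derived new limits from data. The solutions given here provide templates for such an analysis, and show that searches with HAWC, LHAASO and Fermi should allow for emission displaced from the target by several degrees. The detection of a one-sided halo would also reveal the orientation of the surrounding field, including which end of the field line is closer to us.

\end{document}
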